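\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tensor}{\otimes}
\newcommand{\half}{\tfrac12}
\newcommand{\sw}[1]{_{(#1)}}

\begin{document}

\title{Euler angles and Kuperberg's non-involutory invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Kuperberg's $\#(M,H)$ is an invariant of closed,
framed 3-manifolds, where $H$ is any finite-dimensional Hopf algebra, Hopf
superalgebra, or Hopf object with a dual. When a framed Heegaard diagram is
read in Euler angles, it separates into two vector fields, one for each
handlebody. As a result, no classification of combings or framings is needed.
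\end{abstract}

\maketitle

This paper gives a simpler proof of the main theorem of Kuperberg
\cite{K96}: the scalar $\#(D,H)$, obtained from a framed Heegaard diagram $D$
of a closed 3-manifold $M$ and a Hopf object $H$, is determined by $M$ and its
framing. We prove it for the same diagrams and the same Hopf objects,
together with the rule that a change of degree $d$ in the framing multiplies
the value by $q^d$. No lemma of \cite{K96} is assumed. What we take from the
literature is the Reidemeister--Singer theorem for ordinary Heegaard diagrams,
standard differential topology, and the existence of the Taft algebras.

Much of the original proof is homotopy theory. It computes $[M,\Sph^2]$,
$[M,\SO(3)]$, and the action of the second on the first. It then divides a
spin structure into two pieces by the universal coefficient theorem, and
matches two diagrams in two stages, using characteristic classes for the first
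vector field and twist fronts for the second. All of this is replaced here by
one change of variables and Lemma~\ref{l:unique}, whose proof is a paragraph.
Because that lemma is used first, the circle slide has to be checked for only
one convenient framing, where it is just the equation $eh=\epsilon(h)e$. We
also prove that each move has the required effect on the framing, which is
largely left to the reader in \cite{K96}. The definition of the invariant, the
use of Heegaard moves, and the spiral move are Kuperberg's. The algebra in
Section~\ref{s:hopf} is not new and is included for completeness.

We know of no other proof of the theorem in this generality. Chang and Cui
\cite{CC} identify $\#(M,H)$ with a Hennings--Kauffman--Radford invariant for
certain framings and Hopf algebras. They take invariance from \cite{K96}, as
do the recent studies of gauge invariance \cite{CNW,CWZ}. The constructions of
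Kashaev and Virelizier \cite{KV} and L\'opez Neumann \cite{LN} require
$S^2=1$. Mihalache, Suzuki, and Terashima \cite{MST} use spines to define an
invariant of framed rational homology spheres from any Hopf object, but leave
its relation to $\#(M,H)$ open.

\section{The basic idea; Euler angles}
\label{s:idea}

Angles are measured in full turns. Let $R$ be an oriented surface in an
oriented Riemannian 3-manifold, with unit normal $\nu$. A positive orthonormal
frame is determined by its first two vectors $(b_1,b_2)$. If $b_1$ is tangent
to $R$, then the frame is given by the direction $\beta$ of $b_1$ and by the
right-handed angle $\phi$ about $b_1$ from $\nu$ to $b_2$. Now tip the frame
about the axis $\nu\times b_1$. The angle of tipping, $\beta$, and $\phi$ are
Euler angles on $\SO(3)$. When $b_1$ reaches $\nu$ or $-\nu$, the vector $b_2$
lands in the tangent plane of $R$, in the direction
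\begin{equation}\label{e:v}
v_-=\beta+\phi+\half \qquad\text{or}\qquad v_+=\beta-\phi,
\end{equation}
respectively.

If $R$ is a Heegaard surface, then $\nu$ and $-\nu$ are the outward normals of
the lower and upper handlebodies. So the lower handlebody sees only $v_-$, and
the upper one sees only $v_+$. We will find that $v_-$ is constrained only by
the lower circles, and that moving the lower base points accounts for all of
its freedom while leaving $v_+$ alone. The same holds with the roles
exchanged. Once the spin structure is fixed, all that remains is a rotation
number at each base point, and this is the source of the powers of $q$.

\section{Topology}

The manifold $M$ is smooth, closed, connected, and oriented. Two framings $f$
and $f'$ differ by a map $M\to\SO(3)$. They have the same spin structure when
this map lifts to $\Sph^3$, and then $d(f,f')$ denotes the degree of the lift.
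This integer is additive, and it vanishes exactly when $f$ and $f'$ are
homotopic.

\subsection{Framed diagrams}

A \emph{Heegaard diagram} in $M$ is a surface $R$ of genus $g$ that divides
$M$ into a lower and an upper handlebody, with $g$ lower and $g$ upper circles
on it. The circles of each kind bound disjoint disks that cut their handlebody
into a ball. We orient $R$ as the boundary of the lower handlebody, and we
mark a point $\infty\in R$ off the circles. A \emph{slide} replaces a circle
by its band sum with a parallel copy of another circle of the same kind. A
\emph{stabilization} adds an unknotted handle to $R$ inside a ball, with two
new circles that cross once.

\begin{theorem}[Reidemeister, Singer]\label{t:rs}
Two Heegaard surfaces in $M$ become ambient isotopic after stabilizations,
with lower side going to lower side. Two systems of circles for one handlebody
are related by isotopies and slides in $R-\infty$.
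\end{theorem}

See \cite{Reidemeister,Singer}, and \cite[\S2.1 and Proposition 7.1]{OS} for
the form with a marked point.

Orient each circle and mark a \emph{base point} on it, away from the
crossings. Let $R^\circ$ be the complement of the $2g+1$ marked points. A
\emph{decoration} is a vector field $b$ on $R$ that vanishes only at the
marked points, together with a map $\phi:R^\circ\to\R/\Z$. We write $\beta$
for the direction of $b$. In an oriented chart $(X,Y)$ at each marked point we
require the following forms.
\begin{itemize}
\item At a base point, the circle is the $X$-axis and $b=(X,-Y)$. The angle
$\beta-\phi$ is constant if the circle is lower, and $\beta+\phi$ is constant
if it is upper.
\item At $\infty$, $b=(X^2-Y^2,2XY)$ and $\phi$ is constant.
\end{itemize}
Thus $v_-$ extends over the upper base points, and $v_+$ extends over the
lower ones.

Cut a circle $c$ at its base point. Along the resulting arc, let $\theta_c$ be
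the real-valued angle from $b$ to the tangent of $c$, starting from $0$, and
let $\phi_c$ be any real lift of $\phi$. Their total increments $\theta(c)$
and $\phi(c)$ lie in $\Z+\half$. The decorated diagram is \emph{framed} if
\begin{equation}\label{e:framed}
\theta(l)-\phi(l)=0,\qquad \theta(u)+\phi(u)=0
\end{equation}
for all lower circles $l$ and upper circles $u$. These are the framed diagrams
of \cite{K96}, put in normal form near the marked points. The twist fronts
used there are the level set $\phi=0$.

A parallel copy on the left of a lower circle $l$ passes the base point with
$\beta$ increasing by $\half$. Its total increments are therefore
\begin{equation}\label{e:push}
\theta(l)-\half\qquad\text{and}\qquad \phi(l)+\half .
\end{equation}

\subsection{The framing of a diagram}

Write $M=V_-\cup(R\times[-1,1])\cup V_+$, with coordinate $Z$ on the collar.
On each handlebody $V_\pm$, take a gradient-like field $\xi_\pm$ that is the
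outward normal on the boundary. It should have one source and $g$ critical
points of index one, whose ascending disks are bounded by the circles. Join
the two fields to a field $w$ on $M$ by putting
$$w=(1-Z^2)\,b-Z\,\partial_Z$$
on the collar. The zeros of $w$ are the critical points and the marked points.
We cancel them along flow lines, as is usual for gradient fields on Heegaard
splittings \cite{OS,Lescop}.

A lower base point is joined to the center of its disk by a flow line, its
\emph{tail}. Choose $\xi_-$ so that the coordinates $(X,Y,Z)$ continue along
the tail, with the disk in the plane $Y=0$ and with
$w=(\gamma X,-\gamma Y,*)$ for a function $\gamma\ge0$. Add the field
$\chi\cdot(X,-Y,-1)$, where $\chi$ is a bump function that is large on the
tail and supported near it. This removes both zeros and creates none. Treat
the upper base points in the same way, with $Z$ reversed. The two sources and
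$\infty$ remain. They have indices $1,1,-2$ and lie on an arc made of two more
tails. Take $w$ to be standard on a ball around this arc, and replace it there
by a non-vanishing field that is fixed once and for all. Let $b_1$ be the
resulting unit vector field.

This is the combing of \cite{K96}. Indeed, it is $b$ on $R$ away from the
marked points, it fans out from the base point on each disk, it is radial on
the two complementary balls, and it takes the shortest turn in between. As in
\cite{K96}, the disks and radial structures do not affect its homotopy class,
because they are unique up to isotopy (for the ball, see \cite{Cerf}). At
$\infty$ Kuperberg uses a formal average of two fillings. A change of filling
shifts the degree for all diagrams equally, so it has no effect on any
comparison of two diagrams.

On the collar, away from the marked points, $b_1$ tips from $\nu$ through $b$
to $-\nu$. Define $b_2$ there from $\phi$, as in Section~\ref{s:idea}.

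\begin{lemma}\label{l:extend}
The obstructions to extending $b_2$ to a unit field on $M$ orthogonal to $b_1$
are the integers on the left sides of \eqref{e:framed}. An extension is unique
up to homotopy.
\end{lemma}

\begin{proof}
By \eqref{e:v}, $b_2$ is defined on a copy of $R$ minus a disk at $\infty$,
pushed up to $Z=1$ near the lower base points and down to $Z=-1$ near the
upper ones. Up to homotopy, $M$ is obtained from this surface by attaching one
disk for each circle and then a 3-cell. Since $b_2$ is a section of a circle
bundle, only the disks can obstruct, and extensions are unique.

For a lower circle $l$, form the disk by flowing its left parallel copy
backward to a level just below the critical point, and capping it off in that
level. The field $b_1$ is transverse to the levels, so we must extend $v_-$ to
a tangent field on the cap. The curve runs clockwise around the cap. The
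obstruction is therefore one more than its rotation number relative to $v_-$,
which is $\theta(l)-\phi(l)$ by \eqref{e:push}. Upper circles are symmetric.
\end{proof}

Thus a framed diagram $D$ determines a framing $f_D$. We write $d(D,D')$ for
$d(f_D,f_{D'})$.

\subsection{Decorations of one diagram}

A \emph{deformation} is a continuous family of decorated diagrams in $M$. The
marked points stay distinct and the circles avoid $\infty$, but the lower
circles and base points need not stay in general position with the upper ones.
Any such motion of circles and charts lifts to a deformation, since we can
carry $(b,\phi)$ along by an isotopy of $R$ that follows the charts.
Condition \eqref{e:framed} persists, because $\theta(l)-\phi(l)$ is the
rotation of $l$ relative to $v_-$, which is non-singular at the upper base
points, and similarly for $u$. The construction of $f_D$ did not use general
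position, so a deformation changes $f_D$ by a homotopy.

Let $t$ be a real function that equals $1$ near a lower base point and is
supported in its chart. A \emph{spiral} replaces $(\beta,\phi)$ by
$(\beta+t,\phi-t)$. Spirals at upper base points are defined by exchanging the
two sides of $R$.

\begin{lemma}\label{l:spiral}
A spiral preserves the spin structure and has degree $\pm1$, with a universal
sign. We orient $\Sph^3$ so that the degree is $1$.
\end{lemma}

\begin{proof}
The field $v_-$ is unchanged. The field $v_+$ is turned by $2t$, which we undo
in a thin layer of $V_+$ where $b_1=-\partial_Z$. The two framings then agree
outside a cylinder. Inside it, view them as maps to $\SO(3)$. Their relative
degree is the difference of the integrals of the unit volume form
$\half\,d\tau\wedge d\beta\wedge d\phi$, where $\tau=b_1\cdot\partial_Z$. The
layer contributes nothing, because $b_1$ is constant there. In the collar the
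framings differ only over the annulus $N$ where $t$ varies, and $\tau$ runs
from $1$ to $-1$. Up to sign the difference is
$$\int_N d(\beta+t)\wedge d(\phi-t)-d\beta\wedge d\phi
=\int_N dt\wedge d(\beta+\phi)=\pm2,$$
since $\beta+\phi$ winds $-2$ times around the base point. The lift to
$\Sph^3$ has half this degree.
\end{proof}

Now compare two decorations with the same circles, marked points, and charts.
The differences $t=\beta'-\beta$ and $s=\phi'-\phi$ are constant near each
marked point, so they are maps $R\to\R/\Z$, with classes
$[t],[s]\in H^1(R,\Z)$. A full turn about any axis generates
$\pi_1(\SO(3))=\Z/2$. Hence the two frame fields are homotopic over $R^\circ$
exactly when $[t]\equiv[s]$ mod $2$, that is, when
$$[t]=x_-+x_+,\qquad [s]=x_--x_+$$
for integral classes $x_\pm$. In that case
\begin{equation}\label{e:change}
\theta(l)-\phi(l)\text{ drops by }2x_-(l),\qquad
\theta(u)+\phi(u)\text{ drops by }2x_+(u).
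\end{equation}

\begin{lemma}\label{l:exist}
Every framing $f$ of $M$ is homotopic to $f_D$ for some framed diagram $D$.
\end{lemma}

\begin{proof}
Take a Heegaard diagram with $g\ge1$. It has a decoration, because the
prescribed indices of $b$ sum to $2-2g$ and those of $\phi$ sum to $0$. The
resulting frame field extends over the marked points, since $\beta+\phi$ winds
evenly around each. After adding a map $R\to\R/\Z$ to $\phi$, it is therefore
homotopic to $f$ over $R^\circ$. The obstructions of Lemma~\ref{l:extend} are
now even, because mod $2$ they obstruct extending the frame field over the
disks. The circles of either kind are part of a basis of $H_1(R,\Z)$, so
\eqref{e:change} lets us make the obstructions zero. Then $f_D$ has the spin
structure of $f$, and spirals correct the degree.
\end{proof}

\begin{lemma}\label{l:unique}
Two framed diagrams with the same surface, oriented circles, marked points,
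charts, and spin structure are related by deformations, spirals, and inverse
spirals.
\end{lemma}

\begin{proof}
By \eqref{e:change}, $x_-$ vanishes on the lower circles. These span a
Lagrangian summand of $H_1(R,\Z)$, so $x_-$ is an integer combination of their
Poincar\'e duals $l^*$. Both $\beta$ and $\phi$ wind $-1$ times around a lower
base point. Dragging that point once around its circle $l$ thus changes
$([t],[s])$ by $\pm(l^*,l^*)$; it changes $x_-$ by $\pm l^*$ and fixes $x_+$.
So we can make $x_-=0$, and likewise $x_+=0$. Now $t$ and $s$ lift to real
functions, with $t=0$ near $\infty$ and $t$ an integer near each base point.
Spirals make these integers zero. Then $(\beta+rt,\phi+rs)$, for $0\le r\le1$,
is the required deformation.
\end{proof}

\section{Hopf algebras}
\label{s:hopf}

The facts in this section are due to Larson and Sweedler \cite{LS} and Radford
\cite{Radford76,Radford94}. For Hopf objects they appear in \cite{K96,BKLT},
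and the first proof below is Kuperberg's argument written in formulas.

Let $H$ be a Hopf object with a dual in a symmetric monoidal category. We may
assume that idempotents split, since adjoining their images does not change
the scalars. We use Sweedler's notation $\Delta(h)=h\sw1\tensor h\sw2$. Every
formula is linear in each variable, and so denotes an equality of morphisms. A
\emph{cointegral} is a morphism $e$ to $H$ with $eh=\epsilon(h)e$. An
\emph{integral} is a morphism $\mu$ from $H$ with
$\mu(h\sw1)h\sw2=\mu(h)1$. Any such pair satisfies
\begin{equation}\label{e:S}
\mu(e\sw1h)\,e\sw2=\mu(e\sw1h\sw1)\,e\sw2h\sw2S(h\sw3)=\mu(e)\,S(h).
\end{equation}

\begin{lemma}\label{l:int}
There are an invertible object $I$, a cointegral $e:I\to H$, and an integral
$\mu:H\to I$ with $\mu e=\mathrm{id}_I$, through which all cointegrals and
integrals factor. The transposition of $I\tensor I$ is a scalar $\sigma$ with
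$\sigma^2=1$.
\end{lemma}

\begin{proof}
Let $P(h)=\Tr_x[S(S(x\sw1)h)\tensor x\sw2]$, where the trace joins the first
output to the input $x$. Then $\Tr P=\epsilon(1)=1$. We have
$S(x\sw1)\tensor x\sw2k=k\sw1S((xk\sw2)\sw1)\tensor(xk\sw2)\sw2$. Moving the
multiplication by $k\sw2$ around the trace gives
$$P(h)k=\Tr_x[S(k\sw1S(x\sw1)h)\,k\sw2\tensor x\sw2]=\epsilon(k)P(h).$$
So $P$ is a cointegral. Its definition is self-dual, so it is also an
integral. For any cointegral $e'$ and integral $\mu'$, substituting
\eqref{e:S} for the outer $S$ in $P$ gives
\begin{equation}\label{e:P}
\mu'(e')\tensor P(h)=\mu'(e'\sw1S(e'\sw2)h)\tensor e'\sw3=\mu'(h)\tensor e'.
\end{equation}
In particular $P^2(k)\tensor P(h)=P(h)\tensor P(k)$. Joining the first output
to $h$ gives $P^3=P$, and joining it to $k$ gives $P^2=\sigma P$, where
$\sigma=\Tr P^2$. Hence $\sigma^2=\Tr P^3=1$ and $\sigma P$ is idempotent.
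Split it as $e\mu$, through an object $I$. The same identity says that the
transposition of $I\tensor I$ is $\sigma$. Since also $\dim I=\sigma$, the
object $I$ is invertible. Finally, \eqref{e:P} with $\mu'=\mu$ and $h=e$ gives
$e'=e\,\mu(e')$, and integrals are dual.
\end{proof}

We now suppress $I$ and treat $e$ as an element and $\mu$ as a functional,
remembering that exchanging two copies of either costs $\sigma$. By
Lemma~\ref{l:int},
$$he=\alpha(h)e,\qquad h\sw1\mu(h\sw2)=\mu(h)a$$
for a character $\alpha$ and a group-like element $a$. Put $q=\alpha(a)$ and
$$\lambda(h)=\alpha(h\sw1)h\sw2,\quad \rho(h)=h\sw1\alpha(h\sw2),\quad
A(h)=aha^{-1},\quad B=\lambda\rho^{-1}.$$
Here $\lambda$ and $\rho$ are commuting algebra automorphisms with
$S\rho=\lambda^{-1}S$ and $S\lambda=\rho^{-1}S$, while $A$ and $B$ are Hopf
automorphisms that fix $a$. For $n\in\Z+\half$, let
$$e_n=\rho^{\,n+1/2}(e),\qquad \mu_n(h)=\mu(ha^{n+1/2}).$$

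\begin{lemma}\label{l:alg}
The antipode is invertible. The Hopf automorphism $T=S^{-2}B$ satisfies:
\begin{itemize}
\item[(a)] $S^2T^{-1}=A$;
\item[(b)] $Te_n=e_n$, \ $S^2e_n=qe_n$, \ and \ $S^{2n}e_n=\sigma e_{-n}$;
\item[(c)] $y\sw1\tensor y\sw2=S^{2n+1}T^{n-1/2}(y\sw2)\,a\tensor y\sw1$ \ for
$y=e_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Inserting the antipode axiom as in \eqref{e:S}, we get
\begin{align}
\mu(e\sw2h)\,S(e\sw1)&=h\sw1S(e\sw1h\sw2)\,\mu(e\sw2h\sw3)=ha^{-1},
\label{e:f2}\\
\mu(he\sw1)\,S(e\sw2)&=\mu(h\sw1e\sw1)\,S(h\sw2e\sw2)h\sw3=\lambda(h),
\label{e:f3}\\
\mu(he\sw2)\,e\sw1&=S(h\sw1)h\sw2e\sw1\,\mu(h\sw3e\sw2)=S(\rho h)\,a.
\label{e:f4}
\end{align}
By \eqref{e:f3}, $S$ has a right inverse, and by duality it has a left
inverse. Then \eqref{e:S} and \eqref{e:f3} show that the pairing $\mu(hk)$ is
non-degenerate. Comparing \eqref{e:S} with \eqref{e:f2}, and \eqref{e:f3} with
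\eqref{e:f4}, gives
\begin{equation}\label{e:cyc}
e\sw2\tensor a^{-1}S^2(e\sw1)=e\sw1\tensor e\sw2=e\sw2\tensor T(e\sw1a^{-1}).
\end{equation}
By \eqref{e:f4} we may replace $e\sw1$ by an arbitrary element in the two outer
terms, which proves (a).

Applying $\epsilon\tensor\mathrm{id}$ to \eqref{e:cyc} gives $Te=e$ and
$S^2e=qe$. Both maps commute with $\rho$, so the same holds for $e_n$. Taking
$h$ to be a second copy of $e$ in \eqref{e:f4} gives $Se_{1/2}=\sigma e$.
Since $\lambda=S^2T\rho$,
$$Se_n=\lambda^{1/2-n}Se_{1/2}=\sigma S^{1-2n}e_{-n},$$
which completes (b).

The right half of \eqref{e:cyc} says that
$e\sw1\tensor e\sw2=T^{-1}(e\sw2)a\tensor e\sw1$. Apply $\rho^m$ to the second
factor, where $m=n+\half$. The left side becomes $y\sw1\tensor y\sw2$. On the
right side use
$\rho^me\sw1\tensor e\sw2=e\sw1\tensor\lambda^me\sw2=y\sw1\tensor B^my\sw2$.
The result is (c).
\end{proof}

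Passing to the dual Hopf object $H^*$ exchanges $e_n$ with $\mu_n$ and $A$
with $B$. It preserves $q$ and $\sigma$, and by (a) it replaces $T$ by the
transpose of $T^{-1}$.

\section{The invariant}

Let $D$ be a framed diagram with circles $l_1,\ldots,l_g$ and
$u_1,\ldots,u_g$. For each lower circle $l$, distribute the iterated coproduct
of $e_{\theta(l)}$ among the crossings on $l$, in order from the base point.
At a crossing $p$ of $l$ with $u$, apply
$$U_p=S^{\lceil 2\theta_l(p)-2\theta_u(p)\rceil}\;T^{\phi_l(p)-\phi_u(p)}.$$
For each upper circle $u$, multiply the results in order from the base point
and apply $\mu_{-\theta(u)}$. This gives an endomorphism of $I^{\tensor g}$,
which is a scalar. By Lemma~\ref{l:alg}(b) and its dual, it does not depend on
the lifts $\phi_c$. The exponent of $S$ is even exactly when $p$ is
\emph{positive}, meaning that $u$ crosses $l$ from right to left.

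Define $\#(D,H)$ to be this scalar, multiplied by $\sigma$ if
$$\det\big(l_i\cdot u_j+\delta\langle l_i,u_j\rangle\big)<0
\quad\text{for small }\delta>0,$$
where $\langle\ ,\ \rangle$ is any inner product on $H_1(R,\R)$. This is
Casson's sign-ordering from \cite{K96}, written as a determinant. The
intersection pairing between the spans of the $l_i$ and of the $u_j$ has their
common part as its kernel on both sides. The inner product is positive definite
there, so the sign is well defined and independent of the inner product. It
cancels the effect of renumbering the circles.

At an orthogonal crossing the exponent of $S$ is
$2(\theta_l-\theta_u)+\half$. The constant is printed as $-\half$ in
\cite{K96}. Chang and Cui \cite{CC} observed that $+\half$ is needed to recover
the involutory invariant of \cite{K91}, and we follow their convention, as does
\cite{CWZ}.

\begin{theorem}[Kuperberg]\label{t:main}
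If $D$ and $D'$ are framed diagrams in $M$ with the same spin structure, then
$$\#(D',H)=q^{\,d(D,D')}\,\#(D,H).$$
In particular, $\#(D,H)$ is determined by $M$ and the homotopy class of $f_D$.
\end{theorem}

By Lemma~\ref{l:exist}, this defines $\#(M,H)$ for every framed $M$.

\begin{proof}
Write $D\sim D'$ if the spin structures agree and the formula holds for every
$H$. This is an equivalence relation.

Exchanging the two sides of $R$ negates each $\theta_c$ and adds $\half$ to
$\phi$. It preserves $d$, the determinant, and the exponents of $S$, and it
negates the exponents of $T$. So it has the same effect as passing to $H^*$,
and we need only consider operations on lower circles.

\begin{itemize}
\item \emph{Reversal.} Reverse a circle $l$ with $\theta(l)=n$. The framing is
unchanged. The crossings on $l$ are read backward, $\theta_l$ drops by $n$, and
$\theta(l)$ becomes $-n$. An odd power of $S$ reverses coproducts, so the
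effect is to replace $e_n$ by $S^{-2n}e_{-n}=\sigma e_n$. The determinant
changes sign, which cancels $\sigma$.

\item \emph{Spiral.} The angle $\theta_l$ rises by $1$ at every crossing on
$l$. This replaces $e_n$ by $S^2e_n=qe_n$, and $d=1$ by Lemma~\ref{l:spiral}.

\item \emph{Deformation.} Here $d=0$. In a generic deformation, the expression
for $\#(D,H)$ changes only at two kinds of event.

The first is a tangency of two circles. The two crossings that appear are
adjacent on both circles, and their operators are $U$ and $SU$. The power of
$S$ in $U$ is even if the circles are parallel at the tangency, and odd if they
are antiparallel. In either case the two crossings contribute $U$ applied to
$h\sw1S(h\sw2)$ or $S(h\sw1)h\sw2$. This is $\epsilon(h)1$, so they can be
erased.

The second is the passage of an upper circle $u$ over the base point of a lower
circle $l$. Let $n=\theta(l)$ and $y=e_n$. After a reversal, we may take $u$ to
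be a line in the chart, directed toward increasing $Y$, that moves from
$X=\delta$ to $X=-\delta$. The positive crossing $p$ goes from first on $l$ to
last, so $(\theta_l,\phi_l)$ rises there by $(n,n)$. Along $u$, the angle
$\beta$ formerly ran from $\frac14$ to $-\frac14$, and now runs from $\frac14$
to $\frac34$. So $(\theta_u,\phi_u)$ changes by $(-\half,\half)$ at $p$ and by
$(-1,1)$ after $p$. Thus $U_p$ gains the factor $S^{2n+1}T^{n-1/2}$, each later
operator on $u$ gains $S^2T^{-1}=A$, and the functional $\mu_j$ on $u$ becomes
$\mu_{j+1}$. Since $\mu_{j+1}(hA(k))=\mu_j(hak)$, the last two changes amount
to inserting $a$ just after $p$. As $U_p$ is an automorphism that fixes $a$,
the value is unchanged by Lemma~\ref{l:alg}(c).
\end{itemize}

Together with Lemma~\ref{l:unique}, these three cases prove:
\begin{quote}
$(*)$ \ If $D$ and $D'$ have the same spin structure, and their Heegaard
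diagrams differ by an ambient isotopy and isotopies of circles in $R-\infty$,
then $D\sim D'$.
\end{quote}
By Theorem~\ref{t:rs}, it remains to realize each slide and stabilization of
the underlying diagram by \emph{some} equivalent framed diagram. We are free to
prepare $D$ first by $(*)$.

\begin{itemize}
\item \emph{Slide.} To slide $l_1$ over $l_2$, make the band short and free of
crossings, with its foot at the base point of $l_2$ and its other end away from
the base point of $l_1$. Orient $l_2$ so that the band is on its left, and
orient $l_1$ so that the band sum $l_1'$ follows $l_2$ forward. Dragging an
upper base point around a loop that meets $l_2$ once changes $\theta(l_2)$ by
$\pm1$. So we may also assume that $\theta(l_2)=\phi(l_2)=-\half$, and then
$l_2$ carries $e$ itself. Now slide, keeping $b$, $\phi$, and the marked
points.

By \eqref{e:push}, the parallel copy of $l_2$ has increments $(-1,0)$. The band
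adds two half-turns to the left. Hence the angles on the old part of $l_1$ and
their totals do not change, and the new diagram is framed. On the new part of
$l_1'$, the angles differ from those of $l_2$ by constant integers. So the new
crossing beside a crossing $p$ of $l_2$ has the operator $U_pW$, where $W$ is a
Hopf automorphism independent of $p$. If $p$ is positive, the upper circle
meets $l_2$ first and $U_p$ preserves products. Otherwise it meets $l_1'$ first
and $U_p$ reverses products. Since $\Delta$ is multiplicative, the total effect
is to replace $e$ by $e\,W(h)=\epsilon(h)e$, where $h$ is the coproduct factor
assigned to the new part of $l_1'$. The determinant undergoes a row operation,
so $\#(D,H)$ is unchanged.

The framing is also unchanged, by the usual description of a handle slide
\cite[\S7]{Milnor}. Make the critical point of $l_2$ the highest in $V_-$. The
level just below it is $R$ compressed along $l_2$. In that level, $l_1$ is
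isotopic to $l_1'$ across the band and one cap, away from the tails. Inserting
this isotopy into the flow turns $\xi_-$ into a field for the new diagram. This
is a homotopy without new zeros, supported away from the collar and the tails.
So $b_1$ changes by a homotopy, and by Lemma~\ref{l:extend} so does the
framing.

\item \emph{Stabilization.} Arrange that $b=\partial_X$ and $\phi=0$ on a small
disk of $R$ off the circles. On a ball $\Omega$ around this disk, we may take
$b_1$ and $b_2$ to be standard and invariant under the reflection
$Y\mapsto-Y$. Inside $\Omega$ insert a fixed unknotted handle, whose circles
$l$ and $u$ have one positive crossing $p$, with
$$\theta(l)=\phi(l)=\theta(u)=-\phi(u)=-\half,\qquad
\theta_l(p)=0,\qquad\theta_u(p)=\tfrac14 .$$
These angles can be prescribed near $l\cup u$. They match the old decoration,
because the two saddles account for the drop in Euler characteristic and the
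two new windings of $\phi$ cancel. Call the result $D^+$, and let $D^-$ be the
result of inserting the mirror image, in which all angles are negated. The
handle in $D^+$ contributes $\mu(ea)=1$. The handle in $D^-$ contributes
$\mu(Se_{1/2})=\sigma$ and changes the sign of the determinant. So
$\#(D^\pm,H)=\#(D,H)$.

The framing changes only in $\Omega$, in a fixed way. Hence $\kappa=d(D,D^+)$
is a universal integer, and $d(D,D^-)=-\kappa$ by reflection. To find it, let
$D$ be the genus $0$ diagram of $\Sph^3$, whose value is $1$. Then $(*)$
applies to $D^+$ and $D^-$, and gives $q^{2\kappa}=1$ for every $H$. But $q$
can have any finite order. Indeed, for a primitive $r$th root of unity $\zeta$,
the Taft algebra \cite{Taft} has a group-like generator $K$ and a generator
$E$, with
$$K^r=1,\quad E^r=0,\quad KE=\zeta EK,\quad\Delta(E)=E\tensor1+K\tensor E.$$
Here $e=E^{r-1}\sum_iK^i$ and $S^2E=\zeta^{-1}E$, so $q=\zeta$. Therefore
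$\kappa=0$, and $D\sim D^+$ for every $D$. \qedhere
\end{itemize}
\end{proof}

\subsection{The combed invariant}

If $H$ is balanced, meaning that $T=\mathrm{id}$, then $\#(D,H)$ is defined
from $b$ alone. The same proof shows that it depends only on the homotopy class
of $b_1$, whether or not $b_1$ extends to a framing. Suppose that two diagrams
have homotopic combings. The homotopy identifies both orthogonal plane fields
with one bundle $\Pi$, and gives homotopic isomorphisms $\R\oplus\Pi\to TM$.
Use such isomorphisms in place of framings. Since $TM$ is trivial, two of them
still differ by a map to $\SO(3)$. Define $\phi$ by means of a trivialization
of $\Pi$ over $R$. The zeros on the right of \eqref{e:framed} are then replaced
by the relative Euler numbers of $\Pi$ on the disks, with suitable signs.
Lemma~\ref{l:unique} needs only that these numbers agree for the two
decorations. In Theorem~\ref{t:main}, their values affect only the exponents
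of $T$.

\begin{thebibliography}{99}

\bibitem{BKLT} Yu. Bespalov, T. Kerler, V. Lyubashenko, and V. Turaev,
\emph{Integrals for braided Hopf algebras}, J. Pure Appl. Algebra \textbf{148}
(2000), 113--164.

\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de
dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{CC} L. Chang and S. X. Cui, \emph{On two invariants of three manifolds
from Hopf algebras}, Adv. Math. \textbf{351} (2019), 621--652.

\bibitem{CNW} L. Chang, S.-H. Ng, and Y. Wang, \emph{Generalizations of
Frobenius--Schur indicators from Kuperberg invariants}, arXiv:2506.07409.

\bibitem{CWZ} L. Chang, Y. Wang, and S. Zhai, \emph{On the gauge invariance of
the Kuperberg invariant of certain high genus framed 3-manifolds},
arXiv:2601.19485.

\bibitem{KV} R. Kashaev and A. Virelizier, \emph{Generalized Kuperberg
invariants of 3-manifolds}, Algebr. Geom. Topol. \textbf{19} (2019),
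2575--2624.

\bibitem{K91} G. Kuperberg, \emph{Involutory Hopf algebras and 3-manifold
invariants}, Internat. J. Math. \textbf{2} (1991), 41--66.

\bibitem{K96} G. Kuperberg, \emph{Non-involutory Hopf algebras and 3-manifold
invariants}, Duke Math. J. \textbf{84} (1996), 83--129; arXiv:q-alg/9712047.

\bibitem{LS} R. G. Larson and M. E. Sweedler, \emph{An associative orthogonal
bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem{Lescop} C. Lescop, \emph{A combinatorial definition of the
$\Theta$-invariant from Heegaard diagrams}, arXiv:1402.2261.

\bibitem{LN} D. L\'opez Neumann, \emph{Kuperberg invariants for balanced
sutured 3-manifolds}, arXiv:1904.05786.

\bibitem{MST} S. M. Mihalache, S. Suzuki, and Y. Terashima, \emph{Quantum
invariants of closed framed 3-manifolds based on ideal triangulations},
arXiv:2209.07378.

\bibitem{Milnor} J. Milnor, \emph{Lectures on the $h$-cobordism theorem},
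Princeton Univ. Press, 1965.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159}
(2004), 1027--1158.

\bibitem{Radford76} D. E. Radford, \emph{The order of the antipode of a finite
dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976),
333--355.

\bibitem{Radford94} D. E. Radford, \emph{The trace function and Hopf algebras},
J. Algebra \textbf{163} (1994), 583--622.

\bibitem{Reidemeister} K. Reidemeister, \emph{Zur dreidimensionalen Topologie},
Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 189--194.

\bibitem{Singer} J. Singer, \emph{Three-dimensional manifolds and their
Heegaard diagrams}, Trans. Amer. Math. Soc. \textbf{35} (1933), 88--111.

\bibitem{Taft} E. J. Taft, \emph{The order of the antipode of
finite-dimensional Hopf algebra}, Proc. Nat. Acad. Sci. U.S.A. \textbf{68}
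(1971), 2631--2633.

\end{thebibliography}

\end{document}
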